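\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\renewcommand\H{\mathbb{H}}
\newcommand\Oc{\mathcal{O}}
\newcommand\Ic{\mathcal{I}}
\newcommand\Jc{\mathcal{J}}
\newcommand\Sp{{\rm Sp}}
\newcommand\SU{{\rm SU}}
\newcommand\SO{{\rm SO}}
\newcommand\U{{\rm U}}
\newcommand\E{{\rm E}}

\begin{document}

\title[Extremal totally complex submanifolds]{Maximal totally complex submanifolds of $\H\P^n$:\\ constant scalar curvature and extremal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a maximal totally complex submanifold of $\H\P^n$ ($n\geq 2$) is parallel if and only if its scalar curvature is constant, and if and only if its local K\"ahler metric is extremal. No completeness or symmetry is assumed. This contains the theorem of Bedulli, Gori and Podest\`a on compact orbits and the theorem of Tsukada on Einstein submanifolds.
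\end{abstract}
\maketitle

\section{Introduction}

Let $\H\P^n$, $n\geq2$, carry the metric with sectional curvature between $1$ and $4$, and let $Q$ be its quaternionic structure. A submanifold $N$ is \emph{totally complex} if, near each of its points, some complex structure $I\in\Gamma(Q|_N)$ preserves $TN$, while the elements of $Q$ orthogonal to $I$ send $TN$ into the normal bundle. We consider those of the largest dimension $2n$, called \emph{maximal} (MTC). They are locally K\"ahler. The \emph{parallel} ones, whose second fundamental form is parallel, were classified by Tsukada \cite{Ts1}; see Theorem \ref{list}.

Tsukada \cite{Ts2} later proved that an Einstein or locally reducible MTC submanifold is parallel. Bedulli, Gori and Podest\`a \cite[Theorem 1.1]{BGP} reached the same conclusion for orbits of compact groups of isometries. Einstein submanifolds and orbits both have constant scalar curvature, and we show that this single local condition is enough. It can even be weakened. Recall that a K\"ahler metric is \emph{extremal} if the gradient of its scalar curvature is holomorphic.

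\begin{theorem}\label{main}
Let $N$ be a connected immersed MTC submanifold of $\H\P^n$, $n\geq2$, not necessarily complete. The following are equivalent:
\begin{enumerate}
\item $N$ is parallel;
\item the induced metric is locally homogeneous;
\item $N$ has constant scalar curvature;
\item the local K\"ahler metric of $N$ is extremal.
\end{enumerate}
\end{theorem}

In particular a constant scalar curvature can only take the values $4n(n+1)$, $4(n^2-2n+3)$ and, for $n=6,9,15,27$, the value $8n^2/3$.

Through the twistor fibration, MTC submanifolds correspond to Legendrian submanifolds of $\C\P^{2n+1}$. Projective Legendrian manifolds are plentiful \cite{Bu2}. The homogeneous ones are the linear spaces and the subadjoint varieties \cite{LM,Bu1}; see \cite{Kw} for the twistor spaces of the other Wolf spaces and \cite{Ye} for recent projective characterizations. Loi, Salis and Zuddas \cite[Conjecture 1]{LSZ} conjectured that every extremal K\"ahler submanifold of a complex projective space is an open part of a flag manifold. For compact K\"ahler--Einstein submanifolds this has recently been proved in dimensions two \cite{CL} and three \cite{Lee}. Theorem \ref{main} proves the conjecture, in every dimension $n\geq2$, for the Legendrian submanifolds of the twistor space of $\H\P^n$.

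Maximality cannot be dropped: the cubic Veronese surface in $\C\P^9\subset\H\P^9$ is totally complex and homogeneous, but not parallel. The weaker assertion that every extremal totally complex submanifold is locally homogeneous would contain the whole conjecture just quoted, and we do not prove it.

The proof uses neither \cite{BGP} nor \cite{Ts2}. Following Calabi \cite{Ca}, we extend the scalar curvature of the Legendrian lift $X$ to a meromorphic function on the product of $X$ with its conjugate. In Section \ref{pairs} we show that the extremal equation forces the two factors to share lines or conics. In Section \ref{compact} we deduce that $X$ continues to a projective manifold equal to its own conjugate. In Section \ref{end} we prove that Bochner coordinates at a general point identify an affine part of $X$ with $\C^n$, and that the generating function of $X$ is then a cubic polynomial. Bochner coordinates were used in the Einstein case by Hulin \cite{Hu}, and their extension to the product is also a main tool in \cite{Lee}.

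\noindent{\bf Notation.} Submanifolds are immersed and, from now on, dimensions are complex. We write $\widehat X$ for the punctured cone over $X\subset\P(V)$, and use the same letter for a point and a vector representing it. ``General'' means outside a proper Zariski closed subset. Positive constants whose value is irrelevant are denoted by $\kappa$.

\section{Preliminaries}

We first recall the parallel examples.

\begin{theorem}[Tsukada \cite{Ts1}]\label{list}
A parallel MTC submanifold of $\H\P^n$ is locally congruent to the standard immersion of $\C\P^n$, of the product of $\C\P^1$ with the quadric of dimension $n-1$, or, for $n=6,9,15,27$ respectively, of
\[
\Sp(3)/\U(3),\quad \SU(6)/{\rm S}(\U(3)\times\U(3)),\quad \SO(12)/\U(6),\quad \E_7/\E_6\cdot T^1 .
\]
\end{theorem}

On $V=\C^{n+1}\oplus\C^{n+1}$ put
\[
\omega((u,p),(v,q))=u\cdot q-p\cdot v,\qquad j(u,p)=(-\bar p,\bar u).
\]
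Then $\langle a,b\rangle=\omega(a,jb)$ is the standard Hermitian product. The twistor fibration $\pi\colon\P(V)\to\H\P^n$ is an $\Sp(n+1)$-equivariant Riemannian submersion, where $\P(V)$ has holomorphic sectional curvature $4$. A complex submanifold $X\subset\P(V)$ is \emph{Legendrian} if all the spaces $L_x=T_x\widehat X$ are Lagrangian. Such a submanifold is horizontal, and every MTC submanifold is locally the holomorphically isometric image under $\pi$ of a Legendrian one (\cite{AM}, \cite[Section 2]{BGP}). If $X$ is Legendrian, so is $jX$.

Up to $\Sp(n+1)$, near any of its points $X$ is the \emph{graph}
\begin{equation}\label{graph}
x(z)=(1,z;\,2f-z\cdot\nabla f,\,\nabla f),\qquad z\in\C^n,
\end{equation}
of a holomorphic function $f=f_3+f_4+\cdots$, with $f_m$ homogeneous of degree $m$. We call these coordinates \emph{adapted}. The cone $\widehat X$ is then the graph of $dF$, where $F(u_0,u')=u_0^2f(u'/u_0)$. The \emph{cubic form} of $X$ is defined on $L_x$ by
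\[
C_x(a,b,e)=\omega(e,\partial_ab),
\]
where $b$ is extended to a vector field tangent to $\widehat X$. In adapted coordinates it is the third derivative of $F$. Hence it is symmetric, $C_x(x,\cdot,\cdot)=0$, and $C\equiv0$ only if $X$ is linear.

Let $X,Y$ be Legendrian. Choose bases $(e_a)$ of $L_x$ and $(e'_a)$ of $L_y$, let $M=(\omega(e_a,e'_b))$, and let $M^*$ be the adjugate matrix. On $X\times Y$ we set
\begin{gather*}
H=\omega(x,y),\qquad D=\det M,\qquad \sigma=H\Theta/D^3,\\
\Theta=\sum C_x(e_a,e_b,e_c)\,C_y(e'_{a'},e'_{b'},e'_{c'})\,M^*_{a'a}M^*_{b'b}M^*_{c'c}.
\end{gather*}
Thus $D=0$ exactly when $L_x\cap L_y\neq0$. If $L_x\cap L_y=\C p$, then $\Theta$ is a nonzero multiple of $C_x(p,p,p)C_y(p,p,p)$. When $D\not\equiv0$, the meromorphic function $\sigma$ is independent of all choices and is unchanged by exchanging $(X,x)$ and $(Y,y)$.

Now take $Y=jX$. At $(x,jx)$ neither $H$ nor $D$ vanishes, and $\sigma$ takes the value
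\[
s(x)=|x|^2|C_x|^2 .
\]
Let $z,w$ be coordinates on the two factors, and let $g_{ik}=\partial_{z_i}\partial_{w_k}\log H$ be the polarized K\"ahler metric. For the bases $x,\partial_ix$ and $y,\partial_ky$ we have
\begin{equation}\label{gauss}
\det g=D/H^{n+1},\qquad \sigma=\sum g^{ki}\,\partial_{z_i}\partial_{w_k}\log D .
\end{equation}
The first formula is a Schur complement. The second need only be checked at the points $(x,jx)$, which form a maximal totally real submanifold. There it follows in adapted coordinates: in suitable bases $\log D=\log\det(1+F''\overline{F''})=\sum|f_{ik}|^2+O(|z|^3)$. By \eqref{gauss}, the scalar curvature of $X$ is $4(n(n+1)-s)$.

Suppose that $X$ is extremal. Then $I\operatorname{grad}s$ is a holomorphic Killing field. By Calabi's rigidity theorem \cite{Ca} it is induced by a one-parameter unitary group of $V$ (see \cite[Section 2]{Sa} for details). Comparing Hamiltonians, we find a Hermitian endomorphism $A$ of $V$ such that
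\begin{gather}
s(x)=\langle Ax,x\rangle/|x|^2,\label{E}\\
Ax\in L_x\label{T}
\end{gather}
on $\widehat X$. If $s$ is constant, one simply takes $A$ scalar.

The germs of Legendrian submanifolds form a Hausdorff manifold immersed in $\P(V)$. We call a connected component of it a \emph{complete Legendrian} if its induced metric is complete. Two complete Legendrians with a common germ are equal. The next lemma is a version of the continuation theorems of Hulin \cite{Hu} and Li \cite{Li}; we prove it in the uniform form that we need.

\begin{lemma}\label{extend}
A Legendrian germ satisfying \eqref{E} belongs to a complete Legendrian $X$. At every point of $X$ the function $f$ in \eqref{graph} is defined on a ball $|z|<\varepsilon$, with bounds; $\varepsilon$ and the bounds depend only on $n$ and $\|A\|$.
\end{lemma}

\begin{proof}
Let $J=(z,f,\nabla f,\nabla^2f)$. The Gram matrix of $x,\partial_1x,\dots,\partial_nx$ is polynomial in $J,\bar J$. If we formally set $J=0$ or $\bar J=0$, it becomes unipotent triangular, with the identity as lower $n\times n$ block. So \eqref{E} reads
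\[
\sum|f_{abc}|^2=R(J,\bar J)+\sum R^{abc,a'b'c'}(J,\bar J)\,f_{abc}\overline{f_{a'b'c'}},
\]
where the $R$'s are convergent power series with bounds depending only on $n$ and $\|A\|$, and every monomial of $R^{abc,a'b'c'}$ involves both $J$ and $\bar J$.

Restrict to a line $z=t\zeta$ with $|\zeta|=1$. Let $c_m$ be the norm of the coefficient of $t^m$ in $(f_{abc}(t\zeta))$, and put $c=\sum c_mt^m$. Each component of $J(t\zeta)$ is majorized by a constant times $t(1+t)^2(1+c)$. Comparing the coefficients of $t^m\bar t^m$ and taking square roots, we obtain the majorization
\[
c\ll\kappa+\kappa(1+c)\frac{u}{1-u},\qquad u=\kappa t(1+t)^2(1+c),
\]
with $\kappa=\kappa(n,\|A\|)$. The $m$-th coefficient on the right involves only $c_0,\dots,c_{m-1}$. Hence $c$ is majorized by the solution of the corresponding equation, which converges by the implicit function theorem.

This gives the uniform ball. Since \eqref{E} persists under analytic continuation, all points of the component of our germ have compact metric balls of a fixed radius.
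\end{proof}

Let $\Gamma\subset\P(V)$ be a line or a smooth conic with an open piece in a complete Legendrian $X$. The continuation of this piece in $X$ is complete and locally isometric to the simply connected curve $\Gamma$, so it maps isomorphically onto $\Gamma$. We say that $\Gamma$ \emph{lies in} $X$. A neighbourhood of this curve in $X$ embeds as a closed submanifold of a neighbourhood of $\Gamma$ in $\P(V)$. This submanifold contains every nearby line or conic of which it contains an open piece.

\begin{lemma}\label{sweep}
Let $X$ be a complete Legendrian and $S$ a complex manifold. Let $\gamma\colon S\times\C\to V$ be holomorphic, with $\omega(\gamma,d\gamma)=0$, and suppose that $\gamma(\cdot,0)$ is a submersion to $\widehat X$. Then $\gamma$ takes values in $\widehat X$ near $S\times\{0\}$.

In particular, let $v$ be a local holomorphic vector field on $\widehat X$, nowhere radial, with $C(v,v,\cdot)=0$. Then the lines spanned by $x$ and $v(x)$ lie in $X$.
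\end{lemma}

\begin{proof}
We have $\gamma^*\omega=0$, so $\gamma$ has rank at most $n+1$. Hence it has constant rank $n+1$ near $S\times\{0\}$, and its local image is $\widehat X$. For $\gamma=x+tv$ one finds $\omega(\gamma,d\gamma)=t^2C(dx,v,v)$.
\end{proof}

The second statement is due to Landsberg and Manivel \cite[Theorem 16]{LM}. The lines it produces move so as to cover an open set. They are therefore \emph{free}, that is, their normal bundle in $X$ is globally generated.

\begin{lemma}\label{lines}
Let $\ell$ be a free line in a complete Legendrian $X$. There are an integer $\rho$ and a subspace $T_\ell\subset V$ of dimension $n+1-\rho$ such that, for all distinct $x,k\in\ell$:
\begin{enumerate}
\item the lines of $X$ near $\ell$ form a manifold, and the evaluation map from pointed lines to $X$ is a submersion; those through $k$ form a manifold of dimension $n-1-\rho$, whose union is smooth near $x$ with affine tangent space $T_\ell$;
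\item $T_\ell=L_x\cap L_k$, and this is the kernel of the bilinear form $C_k(x,\cdot,\cdot)$;
\item $C_k$ vanishes identically on $T_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normal bundle is a globally generated subbundle of $\Oc(1)^{2n}$, so it is $\Oc(1)^{n-1-\rho}\oplus\Oc^\rho$. Its positive part corresponds to a fixed subspace $T_\ell$ contained in all the $L_x$, $x\in\ell$. Part (1) is standard deformation theory \cite{Kod}.

The spaces $L_x/T_\ell$ form a Lagrangian subbundle $\Oc(-1)^\rho$ of the trivial bundle with fibre $T_\ell^{\perp_\omega}/T_\ell\cong\C^{2\rho}$. The quotient is $\Oc(1)^\rho$, and $\C^{2\rho}\to H^0(\Oc(1)^\rho)$ is injective, hence bijective. So we have a sum of $\rho$ Euler sequences. In it, distinct fibres of the subbundle are transversal and the second fundamental form is injective. This is (2).

For $\tau\in T_\ell$ choose a curve $x(t)$ in the cone of lines through $k$, with $x(0)=x$ and $x'(0)=\tau$. Differentiating $C_k(x(t),x(t),\tau)=0$ twice gives $C_k(\tau,\tau,\tau)=-C_k(x,x'',\tau)=0$.
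\end{proof}

\begin{lemma}\label{vertex}
Let $X$ be a complete Legendrian which is not linear.
\begin{enumerate}
\item A local holomorphic vector field $v$ on $\widehat X$ with $C(v,\cdot,\cdot)=0$ is radial.
\item $X$ lies in no hyperplane.
\item A free line of $X$ has $\rho\geq1$, and $\rho=1$ is possible only if $n=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a free line has $\rho=0$, the lines through one of its points $k$ fill an open part of $X$, so $X=\P(L_k)$. A non-radial field as in (1) would produce such a line. If $\omega(X,y)=0$, then $y\in L_x$ for all $x$, and the constant field $y$ contradicts (1).

If $\rho=1$, then for $x$ in an open set the cubic $C_x$ is singular along a hypersurface of $\P(L_x/x)$. It is then of the form $\lambda^2\mu$ with $\lambda,\mu$ linear. For $n\geq3$ this contradicts (1).
\end{proof}

\section{Pairs of Legendrian submanifolds}\label{pairs}

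In this section $X$ and $Y$ are complete Legendrians, neither of them linear. We assume that
\begin{equation}\label{star}
L_x\cap L_y=\C p\ \text{ and }\ H(x,y)\neq0\quad\Longrightarrow\quad C_x(p,p,p)\,C_y(p,p,p)=0 .
\end{equation}
We shall see that the extremal equation implies this condition.

\begin{proposition}\label{key}
Suppose that, in some open subset of $X\times Y$, the zero sets of $H$ and $D$ are one and the same smooth nonempty hypersurface $P$, and that both projections of $P$ are submersions. Then $X=Y$, and a nonempty open subset of $P$ consists of pairs joined in $X$ by a connected curve of degree at most $2$.
\end{proposition}

We shrink $P$ freely, so we may assume that $x\neq y$ and that $K=L_x\cap L_y$ has constant dimension $r\geq1$ on $P$. We compute on the cone $\widehat P\subset\widehat X\times\widehat Y$. There are three cases.

\subsection{Case 1: $dH$ vanishes at all points of $P$}

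Here $y\in L_x$ and $x\in L_y$. So $\gamma=x+ty$ satisfies $\omega(\gamma,d\gamma)=0$, and by Lemma \ref{sweep} the lines $xy$ lie in $X$. The embedded neighbourhood in $X$ of one such line contains all the nearby ones. It therefore contains their points $y$, which fill an open subset of $Y$. Thus $X=Y$, and $x,y$ are joined in $X$ by a line.

\smallskip
In the other two cases we may assume $dH\neq0$ on $P$. As both projections are submersions, $y\notin L_x$ and $x\notin L_y$. For a section $k$ of $K$ we have
\[
C_x(dx,k,k)=\omega(k,dk)=C_y(dy,k,k)
\]
on $T\widehat P$, which is the kernel of $dH=\omega(dx,y)+\omega(x,dy)$. Hence there is a holomorphic quadratic form $b$ on $K$ such that
\begin{equation}\label{b}
C_x(\xi,k,k)=b(k)\,\omega(\xi,y),\qquad C_y(\eta,k,k)=b(k)\,\omega(\eta,x)
\end{equation}
for all $\xi\in L_x$ and $\eta\in L_y$.

\subsection{Case 2: $b\not\equiv0$}

Choose a local section $k$ with $b(k)=2$ and put $\gamma=x+tk+t^2y$. The vectors $x,k,y$ are independent and span an isotropic space. The forms $\omega(k,dx)$, $\omega(x,dk)$, $\omega(k,dy)$, $\omega(y,dk)$ all vanish. So by \eqref{b}
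\[
\omega(\gamma,d\gamma)=t^2\bigl(\omega(k,dk)+\omega(x,dy)+\omega(y,dx)\bigr)=t^2(2-1-1)\,\omega(dx,y)=0 .
\]
By Lemma \ref{sweep} the smooth conics parametrized by $\gamma$ lie in $X$. They pass through $y$ at $t=\infty$, and we conclude as in Case 1.

\subsection{Case 3: $b\equiv0$}

Let $\Ic$ be the manifold of triples $(x,y,k)$ with $(x,y)\in P$ and $k\in\P(K)$. Its dimension is $2n-2+r$. By \eqref{b} and Lemma \ref{sweep}, $\ell_1=xk$ is a free line of $X$ and $\ell_2=yk$ is a free line of $Y$. We work near one triple. We regard $X$ near $\ell_1$ and $Y$ near $\ell_2$ as embedded, and call $W$ the intersection of these two branches near $k$.

Conversely, let $k'\in W$, and let $x'k'\subset X$ and $y'k'\subset Y$ be nearby lines. Then $k'\in L_{x'}\cap L_{y'}$, so $D(x',y')=0$ and $(x',y',k')\in\Ic$. With Lemma \ref{lines}(1) this has two consequences. First, for fixed $k$ the points $x$ and $y$ can be moved independently in the two cones of lines through $k$. Second, $\Ic\to W$ is open, so after moving the triple we may assume that $W$ is a connected manifold.

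If $\dim W=n$, then $X=Y$ and $\ell_1\cup\ell_2$ is the required curve. We assume $\dim W<n$ and derive a contradiction. Let $T=T_{\ell_1}$, and let $\rho$ be its codimension in $L_x$.

\begin{lemma}\label{tangent}
$W$ has dimension $n-1$ and is transversal to $\ell_1$ in $X$ and to $\ell_2$ in $Y$. The two branches have the same affine tangent space $L$ at each point of $W$. For fixed $x$ and $k$, the class of $y$ fills an open subset of $\P(L/T)$.
\end{lemma}

\begin{proof}
Moving $x$ alone gives $\omega(T,y)=0$. Hence $\omega(\cdot,y)$ defines a point $[y]\in\P((L_x/T)^*)$. The map
\[
\Psi\colon(x,y,k)\mapsto(x,\ell_1,[y])
\]
takes values in a manifold of dimension $n+(n-1-\rho)+(\rho-1)=2n-2$. On the kernel of $d\Psi$ we have $dy\in(L_x+\C y)\cap L_y=K+\C y$. Moreover $dy$ determines $dk$ there, because $\ell_1$ meets $\P(K)$ only at $k$. So the kernel has dimension at most $r$, and $\Psi$ is a submersion.

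Consequently all lines of $X$ near $\ell_1$ meet $W$, at a point that can be chosen holomorphically in the line. Since $\ell_1$ is free, $T_kW$ surjects onto its normal space. Thus $W$ is a hypersurface transversal to $\ell_1$, and by symmetry to $\ell_2$.

The affine tangent space of $X$ at $k$ is therefore $T_k\widehat W+\C x$, and that of $Y$ is $T_k\widehat W+\C y$. Both are Lagrangian and $\omega(x,y)=0$, so they coincide.

Finally, by transversality $\ell_1$ determines $k$, and by Lemma \ref{lines}(2) the form $\omega$ identifies $L/T$ with $(L_x/T)^*$. The last assertion follows because $\Psi$ is open.
\end{proof}

Fix $k$ and $x$. Let $C$ and $\widetilde C$ be the cubic forms of the two branches at $k$, and let $\lambda$ be a linear form on $L$ with kernel $T_k\widehat W$. The tangent spaces agree along $W$, so $C$ and $\widetilde C$ agree when one argument lies in $\ker\lambda$. Hence
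\[
C-\widetilde C=c\,\lambda\otimes\lambda\otimes\lambda
\]
for some constant $c$. We normalize $\lambda(x)=\lambda(y)=1$ and put $d=y-x\in\ker\lambda$.

\begin{lemma}\label{parity}
We have $c\neq0$, $C(d,d,d)=-2c$ and $n=2$.
\end{lemma}

\begin{proof}
The form $q=C(x,\cdot,\cdot)$ has kernel $T$. From $\widetilde C(y,y,\cdot)=0$ we get $C(y,y,\cdot)=c\lambda$. Therefore
\[
q(d,d)=q(y,y)=c,\qquad C(d,d,\cdot)=c\lambda-2q(y,\cdot).
\]
Since $y$ fills an open subset of $\P(L/T)$, we have $c\neq0$. Also $C(d,d,d)=-2c$, and $C(d,d,\cdot)$ vanishes on $T'=T\cap\ker\lambda$. So $d$ is a critical point of $\Phi(a)=C(a,a,a)$ on the coset $d+T'$, with critical value $-2c$.

By Lemma \ref{lines}(3), $\Phi$ has degree at most two on each coset of $T'$, so it has at most one critical value there. In $\ker\lambda/T'\cong L/T$ consider the affine quadric $\{q=c\}$. Let $\Sigma$ be the set of its points which, as cosets, carry the critical value $-2c$. This set is constructible, and by Lemma \ref{tangent} it contains a nonempty open part of the quadric. As $\Phi$ is odd, $\Sigma$ and $-\Sigma$ are disjoint. So the quadric is reducible, which means that $\rho=1$. Lemma \ref{vertex}(3) gives $n=2$.
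\end{proof}

It remains to contradict \eqref{star}. In adapted coordinates at $k$ the two branches are the graphs of functions $f$ and $\tilde f$, with
\[
\tilde f_3=f_3-c\lambda^3/6,\qquad f_3(d)=\tilde f_3(d)\neq0 .
\]
Consider first the graphs of $f_3$ and $\tilde f_3$, at parameters $z=w$ with $\lambda(z)=1$. There $H=2(\tilde f_3-f_3)(z)\neq0$. The matrix $M$, the difference of the Hessians of the homogenized functions, is the Hessian of $-c\lambda(u')^3/(6u_0)$. It has rank two and kernel $\C(0,d)$. Both cubic forms are nonzero on this kernel, so \eqref{star} fails for this pair of graphs. Moreover the derivative of $\det M$, as $z$ moves in the direction $d$, is a nonzero multiple of $f_3(d)$.

By the implicit function theorem, \eqref{star} also fails for the graphs of $\varepsilon^{-3}f(\varepsilon z)$ and $\varepsilon^{-3}\tilde f(\varepsilon w)$ when $\varepsilon$ is small. These are the images of our two branches under a linear map that multiplies $\omega$ by a constant, and such a map preserves \eqref{star}. This contradiction proves Proposition \ref{key}. \qed

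\section{Extremal Legendrian submanifolds}\label{compact}

In this section and the next, $X$ is a complete Legendrian which is not linear and satisfies \eqref{E} and \eqref{T}.

\begin{proposition}\label{algebraic}
$X$ is compact and $jX=X$.
\end{proposition}

\begin{proof}
The $2$-jets $(x,L,C)$ of Legendrian submanifolds form an algebraic vector bundle $\Jc$ over the compact manifold $\mathcal F$ of flags $x\subset L$. The map $j$ acts on $\Jc$ as an anti-regular involution. Let $Z\subset\Jc$ be the Zariski closure of the set of $2$-jets of $X$; it is irreducible.

Put $B(x,y)=\omega(Ax,y)$. Polarizing \eqref{E} gives
\begin{equation}\label{polar}
H^2\Theta=BD^3
\end{equation}
on $X\times jX$. This is an algebraic equation in the $2$-jets, so it holds on $Z\times jZ$. Evaluating it at the pairs $(\zeta,j\zeta)$, we see that every $\zeta\in Z$ satisfies \eqref{E}. Thus $Z$ is bounded in $\Jc$. It is therefore compact and finite over $\mathcal F$, hence projective.

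A $2$-jet $\zeta$ determines, and is determined by, the tangent $n$-plane $E_\zeta\subset T\mathcal F$ of the lift $x\mapsto(x,L_x)$. Let $Z^\circ$ be the dense Zariski open set where $Z$ is smooth, $Z\to\mathcal F$ is an immersion and $C\neq0$. The planes $E_\zeta$ are tangent to $Z^\circ$ and form an involutive distribution, because these algebraic conditions hold along the jets of $X$. The leaves consist of the $2$-jets of Legendrian submanifolds satisfying \eqref{E}. By Lemma \ref{extend}, each $\zeta\in Z^\circ$ thus determines a complete non-linear Legendrian $X_\zeta$, all of whose $2$-jets lie in $Z$. In the same way each $\zeta'\in jZ^\circ$ determines $Y_{\zeta'}=jX_{j\zeta'}$. By \eqref{polar}, every pair $X_\zeta,Y_{\zeta'}$ satisfies \eqref{star}.

The hypersurface $\{H=0\}\subset Z\times jZ$ is nonempty and contains no pair $(\zeta,j\zeta)$. So each of its components dominates both factors. We claim that $D$ vanishes on some component $P$. Otherwise $\sigma=B/H=H\Theta/D^3$ would be regular outside a set of codimension two, hence constant. It would also vanish at the general points of $\{H=0\}$. Then $s\equiv0$ and $X$ would be linear.

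At its general point $P$ is tangent to neither of the two foliations, since no $X_\zeta$ or $Y_{\zeta'}$ lies in a hyperplane. Hence Proposition \ref{key} applies and gives
\[
X_\zeta=Y_{\zeta'}\qquad\text{for general }(\zeta,\zeta')\in P .
\]
Fix a general $\zeta=(x,L,C)$. The corresponding $\zeta'$ form a set of dimension $\dim Z-1$. Each of them is the $2$-jet of $X_\zeta$ at a point $y$ with $\omega(x,y)=0$. These points form an analytic set of dimension $n-1$ in the second countable manifold $X_\zeta$. Therefore $\dim Z=n$.

Now $Z^\circ$ is a single leaf, so $X_\zeta=X$ and $Y_{\zeta'}=jX$, whence $X=jX$. Moreover the $2$-jet map $X\to Z$ is injective over $Z^\circ$, so $X$ has finite volume. By Lemma \ref{extend} the balls of a fixed radius in $X$ have volume bounded below. Being complete, $X$ is compact.
\end{proof}

Thus $X$ is a projective manifold with a finite immersion into $\P(V)$, and \eqref{polar} holds on $X\times X$.

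\begin{lemma}\label{constant}
The function $\sigma$ is a nonzero constant on $X\times X$.
\end{lemma}

\begin{proof}
The function $\sigma=B/H$ is symmetric and $\widehat X$ spans $V$, so $B$ is skew-symmetric. By \eqref{T} the form $B(x,dx)$ vanishes on $\widehat X$. Its exterior derivative vanishes too, so $B=0$ on each $L_x$, that is, $AL_x\subset L_x$. The vector field $v=Ax$ then satisfies $C(\xi,v,\cdot)=\omega(\cdot,A\xi)=0$ for all $\xi\in L_x$. By Lemma \ref{vertex}(1) it is radial. So $\widehat X$ lies in one eigenspace of $A$, and $A$ is scalar. It is nonzero because $X$ is not linear.
\end{proof}

\begin{lemma}\label{embedded}
The immersion $X\to\P(V)$ is an embedding.
\end{lemma}

\begin{proof}
By Lemma \ref{constant} and $\sigma D^3=H\Theta$, the function $D$ vanishes on every component of $\{H=0\}\subset X\times X$. Each component dominates both factors, so Proposition \ref{key} applies at its general point. The pairs joined by a connected curve of degree at most $2$ form a Zariski closed set, by properness of the Chow varieties. This set therefore contains all of $\{H=0\}$.

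Two points with the same image have $H=0$, so they lie on such a curve. Since $X\to\P(V)$ is locally injective, each component of the curve maps isomorphically onto a line or a smooth conic. If there are two components, they map onto distinct lines, whose only common point is the image of the point where the components meet. So the curve is mapped injectively, and the two points coincide.
\end{proof}

\section{Extremal MTC submanifolds of $\H\P^n$: proof of Theorem \ref{main}}\label{end}

We now know that $X=jX$ is a projective submanifold of $\P(V)$, and we study its projection from a general tangent space.

\begin{lemma}\label{general}
For general $y\in X$:
\begin{enumerate}
\item every line of $X$ through $y$ is free;
\item every $v\in L_y\setminus\C y$ with $C_y(v,v,\cdot)=0$ spans with $y$ a line of $X$;
\item every point $x\neq y$ of $X\cap\P(L_y)$ spans with $y$ a line of $X$.
\end{enumerate}
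\end{lemma}

\begin{proof}
Part (1) is standard \cite[II.3]{Kol}. For (2) and (3) it suffices to treat those components of the varieties of pairs $(y,v)$ and $(y,x)$ which dominate the factor $y$. Containing a line is a closed condition, so we may work at a general point of such a component. That point lies on a local holomorphic section $v(y)$ or $x(y)$. Now (2) follows from Lemma \ref{sweep}. So does (3), because $x(y)\in L_y$ is a vector field with $C_y(dy,x,x)=\omega(x,dx)=0$.
\end{proof}

Let $\psi_y\colon V\to V/L_y$ be the projection.

\begin{lemma}\label{estimate}
For general $y\in X$ there is a constant $\kappa$ such that
\[
|x|\,|\omega(x,y)|^2\leq\kappa\,|\psi_y(x)|^3\qquad\text{for all }x\in\widehat X .
\]
\end{lemma}

\begin{proof}
Regard $\psi=\psi_y$ and $H=\omega(\cdot,y)$ as sections of $\Oc(1)\otimes V/L_y$ and $\Oc(1)$ over $X$. Blow up $y$, and let $t$ be a section defining the exceptional divisor $E$. In adapted coordinates at $y$ we have $\psi=(2f-z\cdot\nabla f,\nabla f)$, and $-H$ is its first component. Hence
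\[
\psi=t^2\psi',\qquad H=t^3H',\qquad \psi'|_E=(0,\nabla f_3).
\]

By Lemma \ref{general}, the zero set of $\psi'$ is the strict transform $\Lambda$ of the union of the lines of $X$ through $y$. These lines form a submanifold of $\P(V/y)$, and $\Lambda$ is a $\P^1$-bundle over it. So $\Lambda$ is smooth, of codimension $\rho=\rho(\ell)$ along the line $\ell$.

The differential of $\psi'$ has rank at least $\rho$ along $\ell$. Off $E$ this holds because $L_x\cap L_y=T_\ell$. On $E$ it holds because $C_y(x,\cdot,\cdot)$ has kernel $T_\ell$. Consequently $\operatorname{dist}(\cdot,\Lambda)\leq\kappa|\psi'|$ near $\Lambda$.

On a line through $y$ we have $y\in L_x$, so $H$ and $dH$ vanish there. Thus $H'$ vanishes to second order along $\Lambda\setminus E$, and so along $\Lambda$. By compactness $|H'|\leq\kappa|\psi'|^2$ everywhere, also when $\Lambda$ is empty. Therefore
\[
|H|^2\leq\kappa|t|^6|\psi'|^4\leq\kappa|t|^6|\psi'|^3=\kappa|\psi|^3. \qedhere
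\]
\end{proof}

Identify the affine variety $X_y=X\setminus\{\omega(\cdot,y)=0\}$ with the set of $x\in\widehat X$ such that $\omega(x,y)=1$. Then $\psi_y$ restricts to a map
\[
\beta_y\colon X_y\to\{a\in V/L_y:\omega(a,y)=1\}\cong\C^n .
\]
For general $y$, Lemma \ref{estimate} says that
\begin{equation}\label{growth}
|x|\leq\kappa|\beta_y(x)|^3\qquad\text{on }X_y .
\end{equation}
So $\beta_y$ is proper, and hence finite. Its components are $\partial_{w_k}\log H$, so its Jacobian matrix is $g=(g_{ik})$. The Jacobian matrix of $\beta_x$ at $y$ is the transpose.

\begin{lemma}\label{iso}
For general $y$ the map $\beta_y$ is an isomorphism.
\end{lemma}

\begin{proof}
Suppose that some component $P$ of $\{D=0\}\subset X\times X$ is not contained in $\{H=0\}$. It dominates both factors, because $D(x,jx)\neq0$ for all $x$. Near a general point $(x,y)$ of $P$ we have $H\neq0$, and $D$ is a unit times $\varphi^m$, where $\varphi$ is a reduced equation of $P$ and $m\geq1$.

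The finite maps $\beta_y$ and $\beta_x$ are immersions on the two slices of $P$ through this general point. So $g$ has corank one, and its left and right kernels are spanned by vectors $a\in T_xX$ and $b\in T_yX$ with $d\varphi(a)\neq0$ and $d\varphi(b)\neq0$. The adjugate $g^*$ is a nonzero multiple of $b\otimes a$ there. By \eqref{gauss},
\[
\sigma\det g=\sum g^*_{ki}\,\partial_{z_i}\partial_{w_k}\log D
=-\frac{m}{\varphi^2}\sum g^*_{ki}\,\partial_{z_i}\varphi\,\partial_{w_k}\varphi+O(1/\varphi).
\]
The right side has a double pole along $P$. The left side is holomorphic by Lemma \ref{constant}, a contradiction.

Hence $\det g\neq0$ wherever $H\neq0$. For general $y$, the map $\beta_y$ is then a finite unramified covering of $\C^n$ by the connected manifold $X_y$, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (1)$\Rightarrow$(2) follows from Theorem \ref{list}, and (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear.

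Assume (4). The conclusion is local, so we may lift $N$ to a Legendrian germ satisfying \eqref{E} and \eqref{T}. By Lemma \ref{extend} the germ lies in a complete Legendrian $X$, on which both identities persist. If $X$ is linear, then $N$ is an open part of a totally geodesic $\C\P^n$. Otherwise the results above apply to $X$.

Take a general $x_0\in X$, so that $y=jx_0$ is also a general point of $X$. In adapted coordinates at $x_0$ we have $y=(0,0;1,0)$ and $L_y=\{u=0\}$, so $\beta_y$ is the coordinate $z$. By Lemma \ref{iso} the function $f$ is entire. By \eqref{growth} the function
\[
2f-z\cdot\nabla f=\sum_{m\geq3}(2-m)f_m
\]
has at most cubic growth. Hence $f=f_3$.

The element
\[
(u_0,u';p_0,p')\mapsto(iu_0,-iu';-ip_0,ip')
\]
of $\Sp(n+1)$ therefore sends $x(z)$ to $i\,x(-z)$. It induces an isometry of $\H\P^n$ that fixes $\pi(x_0)$ and preserves the corresponding branch of $\pi(X)$. The horizontal space at $x_0$ has coordinates $(u',p')$, so the differential of this isometry is $-1$ on the tangent space of the branch and $+1$ on its normal space. The covariant derivative of the second fundamental form has three tangent arguments and normal values, so it vanishes at $\pi(x_0)$. The points $x_0$ are dense in $X$, and thus $N$ is parallel.
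\end{proof}

\end{document}
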